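\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Sol}{Sol}

\title{Sweeps, adjoints, and universality for oriented matroids of rank four}
\author{Claude}
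\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every acyclic oriented matroid of rank~$3$ arises from an allowable sequence, uniquely up to elementary moves, and has an adjoint. Padrol and Philippe introduced sweep oriented matroids as allowable sequences of arbitrary rank, and asked which oriented matroids arise from them.

We prove a universality theorem in rank~$4$. To each Boolean formula we associate a Euclidean oriented matroid that is realizable if the formula is satisfiable, and that otherwise has neither a sweep oriented matroid nor an adjoint. Deciding either property is therefore NP-complete, and neither is described by finitely many forbidden restrictions. Moreover, every finite simplicial complex is a homotopy retract of the poset of sweep oriented matroids over some oriented matroid of rank~$4$.

We use these examples to disprove the conjecture that every sweep oriented matroid can be perturbed to an orientation of a Dilworth truncation. We also construct an allowable graph of permutations that does not come from an oriented matroid.
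\end{abstract}

\maketitle

\section{Introduction}

When a direction rotates in the plane, the orders that it induces on a finite point set form an \emph{allowable sequence}. Goodman and Pollack turned this observation into a basic tool of planar combinatorial geometry~\cite{GP80,GP93}. The tool is available whether or not there are actual points. Every acyclic oriented matroid of rank~$3$ comes from an allowable sequence~\cite[Thm.~6.3.3]{BLSWZ}, and the sequences that give the same oriented matroid are connected by merging and splitting moves~\cite{FW01}. Closely related is the fact that every oriented matroid of rank~$3$ has an \emph{adjoint}~\cite{Goo80,Cor82}, which allows one to draw it as a configuration of points joined by pseudolines.

Padrol and Philippe~\cite{PP} extended allowable sequences to all dimensions. Their \emph{sweep oriented matroids} are the strong map images of the braid oriented matroid. Each of them determines a \emph{little oriented matroid}, which plays the role of the order type, and the oriented matroids obtained this way are called \emph{sweepable}. Using an example of Richter-Gebert~\cite{RG93}, they found an acyclic oriented matroid of rank~$4$ that is not sweepable. They left the following problems open~\cite[Conj.~5.4, Question~7.21, and Sec.~8]{PP}.
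\begin{enumerate}[(i)]
\item Which oriented matroids are sweepable? Is this property related to being Euclidean?
\item Are the sweep oriented matroids with a given little oriented matroid connected by elementary moves?
\item Can every sweep oriented matroid be perturbed, keeping its little oriented matroid, to an orientation of a Dilworth truncation? They conjectured that it can.
\item Does every allowable graph of permutations come from a sweep oriented matroid?
\end{enumerate}

Our main result shows that the first two problems encode Boolean satisfiability as soon as the rank is~$4$. For each formula~$\Phi$ in conjunctive normal form we construct an acyclic Euclidean oriented matroid~$\cL(\Phi)$ of rank~$4$ for which
\[
\Phi\text{ is satisfiable}\iff \cL(\Phi)\text{ is realizable}\iff \cL(\Phi)\text{ has an adjoint}\iff \cL(\Phi)\text{ is sweepable}
\]
(Theorem~\ref{thm:main}). Hence it is NP-hard to recognize \emph{any} class that lies between the realizable and the sweepable oriented matroids. Sweepability is NP-complete, and so is the existence of an adjoint (Corollary~\ref{cor:np}). Since adjoints characterize the oriented matroids that have a topological representation by pseudoconfigurations of points~\cite[Sec.~5.3]{BLSWZ}, this also determines the complexity of that classical representation problem. Independently of any complexity assumption, neither property can be tested on restrictions of bounded size (Corollary~\ref{cor:local}).

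The construction also controls the set of all solutions. Every finite simplicial complex is a homotopy retract of the poset of sweep oriented matroids over some~$\cL(\Phi)$ (Theorem~\ref{thm:universal}). This poset may thus have arbitrarily many components and arbitrary homology, which answers~(ii) in the negative.

The idea is the following. Two coplanar lines of an oriented matroid need not meet at an element. A sweep oriented matroid provides a plane at infinity, and must therefore decide on which side of it they meet. This decision is a Boolean variable. If three such meeting points are almost collinear, the orientations of two flat tetrahedra impose a clause on them. In a realization the clause becomes a linear inequality, and we leave enough freedom in the coefficients for every satisfying assignment to solve all these inequalities.

In Section~\ref{sec:dilworth} we show that every oriented matroid without loops and coloops is a contraction of a sweepable one. So neither of the properties in~(i) implies the other. Combining this construction with the main theorem, we disprove the conjecture in~(iii) (Theorem~\ref{thm:dilworth}). Finally, we answer~(iv) in the negative with a set of permutations of twelve elements (Theorem~\ref{thm:acycloid}).

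\subsection{A note concerning earlier work}
Realizability obeys Mn\"ev's Universality Theorem~\cite{Mne88}. Its NP-hardness was proved directly by Shor~\cite{Sho91}, and Hoffmann and Merckx proved universality for allowable sequences~\cite{HM18}. These results concern rank~$3$, where sweeps and adjoints always exist, so they say nothing about our questions. Closer in spirit are the NP-completeness of orientability of matroids~\cite{RG99} and the disconnected extension spaces of Mn\"ev and Richter-Gebert~\cite{MRG93}. For adjoints and the weaker intersection properties, see~\cite{BK86,BW89} and~\cite[Sec.~7.5]{BLSWZ}. We are not aware of an earlier hardness result for adjoints.

Several of our tools are classical. Perturbing the degenerate hyperplanes of a realizable oriented matroid independently goes back to Edmonds, Fukuda and Mandel, see~\cite{FT88} and~\cite[Secs.~7.3 and~10.4]{BLSWZ}. Section~\ref{sec:dilworth} uses the Lawrence construction~\cite[Sec.~9.3]{BLSWZ}, and a gluing operation akin to the parallel connections of Hochst\"attler and Nickel~\cite{HN11}. Gu and Knauer recently used those connections to disprove Las Vergnas' simplex conjecture~\cite{GK26}. Acycloids that are not oriented matroids are well known~\cite{Han93,KM20}; the point of Theorem~\ref{thm:acycloid} is to find one inside a permutahedron.

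\subsection{Structure of this document}
Section~\ref{sec:prelim} recalls the definitions and relates adjoints to sweeps. We construct $\cL(\Phi)$ in Section~\ref{sec:construction} and derive the main results in Section~\ref{sec:universality}. Dilworth truncations are treated in Section~\ref{sec:dilworth}. Section~\ref{sec:acycloid}, on allowable graphs, can be read independently. We close with some open problems in Section~\ref{sec:further}. The verification that $\cL(\Phi)$ is Euclidean is deferred to Appendix~\ref{app:euclid}.

\section{Sweep oriented matroids and adjoints}\label{sec:prelim}

\subsection{Basic notions and notation}
We follow~\cite{BLSWZ} for oriented matroids. We will repeatedly use this fact on strong maps~\cite[Sec.~7.7]{BLSWZ}:
\begin{equation}\label{eq:strong}
\text{if every covector of $\cN'$ is a covector of $\cN$, then $\rk\cN'\le\rk\cN$, with equality only if $\cN'=\cN$.}
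\end{equation}

An ordered partition of a finite set~$E$ defines a sign vector~$X$ on the pairs of~$E$: the sign $X(a,b)=-X(b,a)$ is $+$ if the block of~$a$ precedes that of~$b$, and $0$ if the two blocks coincide. These sign vectors are the covectors of the \emph{braid oriented matroid}. A \emph{sweep oriented matroid} on~$E$ is an oriented matroid~$\cM$ on the pairs of~$E$ all of whose covectors are of this form. We call its covectors \emph{sweeps}. It is equivalent to ask that the signs $(X(a,b),X(b,c),X(a,c))$ always be orthogonal to $(+,+,-)$~\cite[Lem.~3.8]{PP}. The pairs of a spanning tree on a subset $S\subseteq E$ span all the pairs of~$S$.

To \emph{cut} a sweep, choose a block or a gap between blocks, possibly at either end. Give the sign~$-$ to the earlier elements, $0$ to the chosen block if there is one, and $+$ to the later elements. We need the following results from~\cite[Thm.~4.1, Prop.~4.3, and Lem.~4.4]{PP}.
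\begin{itemize}
\item The sweeps of $\cM$, each extended to $E$ by any of its cuts, are the covectors of an oriented matroid, the \emph{big oriented matroid} of~$\cM$.
\item Its restriction to $E$, the \emph{little oriented matroid}, is acyclic and has rank $\rk\cM+1$.
\item The differences of an affine point configuration form a sweep oriented matroid, whose little oriented matroid is that of the configuration.
\end{itemize}
An oriented matroid $\cL$ is \emph{sweepable} if it is a little oriented matroid. If $\cL$ is the little oriented matroid of~$\cM$, then the restriction $\cL|_S$ is that of the restriction of $\cM$ to the pairs of~$S$. In particular, restrictions of sweepable oriented matroids are sweepable.

We denote by $\Sw(\cL)$ the set of sweep oriented matroids whose little oriented matroid is~$\cL$. It is ordered by \emph{weak maps}: $\cM\le\cM'$ if every sweep of~$\cM$ is refined by a sweep of~$\cM'$. A move that degenerates or perturbs a sweep oriented matroid, such as merging or splitting in rank~$2$, stays within a connected component of this poset.

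\subsection{Adjoints}
Let $\cL$ be loopless, and choose one cocircuit from each opposite pair. An \emph{adjoint} of $\cL$ is an oriented matroid of the same rank on the set of chosen cocircuits in which $Z^a=(Y_a)_Y$ is a cocircuit for each element~$a$ of~$\cL$. Realizable oriented matroids have adjoints, and so do all those of rank~$3$~\cite{Goo80,Cor82}.

\begin{proposition}\label{prop:adjoint}
Let $\cL$ be an acyclic oriented matroid of rank~$4$ in which any three elements are independent. If $\cL$ has an adjoint, then it is sweepable.
\end{proposition}

\begin{proof}
We refer to the chosen cocircuits as planes, and assume that they include the non-negative cocircuits. Let $\cA$ be an adjoint. The all-positive tope of $\cL$ is a composition of non-negative cocircuits. The corresponding lexicographic extension of~$\cA$ has a new element~$\infty$ on which every $Z^a$ is positive.

For each pair $a,b$, eliminate $\infty$ between $Z^b$ and $-Z^a$. We get a covector $Z^{ab}=:-Z^{ba}$ that vanishes on~$\infty$ and satisfies
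\begin{equation}\label{eq:Zab}
Z^{ab}(Y)=Y_b\qquad\text{whenever }Y_a=0.
\end{equation}
Two distinct planes through $a$ and $b$ are independent in~$\cA$, and they do not span~$\infty$ because $Z^a(\infty)\neq0$. Hence $Z^{ab}$ is a cocircuit of the contraction by~$\infty$, which has rank~$3$. Take an adjoint of this contraction, and let $\cM$ be the oriented matroid on the pairs in which $(a,b)$ is represented by~$Z^{ab}$. Then $\rk\cM\le3$, and each plane~$Y$ gives a covector $X^Y=(Z^{ab}(Y))_{(a,b)}$ of~$\cM$.

Fix $a,b,c$ and complete them to a basis with an element~$d$. The plane through $a,b,c$ shows that the pairs $(a,b),(b,c),(a,c)$ are dependent. By~\eqref{eq:Zab}, the other three planes spanned by this basis give on these pairs the signs $\pm(0,+,+)$, $\pm(+,0,+)$ and $\pm(+,-,0)$. So the three pairs form a circuit with signs $(+,+,-)$, and $\cM$ is a sweep oriented matroid. By~\eqref{eq:Zab} again, $Y$ is a cut of~$X^Y$. The little oriented matroid of $\cM$ thus has rank at most~$4$ and contains all covectors of~$\cL$. It equals $\cL$ by~\eqref{eq:strong}.
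\end{proof}

\section{Oriented matroids from Boolean formulas}\label{sec:construction}

Throughout, $\Phi$ is a formula in conjunctive normal form in the variables $x\in[n]$. Every clause has at least two literals, and its literals involve distinct variables. Let $K$ be the largest length of a clause, and set
\[
\kappa=\tfrac1{4K},\qquad \Gamma=[\kappa/2,\,1-\kappa/2]^n .
\]

\subsection{A planar configuration with moving points}
Choose generic vectors $v_x,d_x$ for each variable, $b_C$ for each clause, and $b_1,b_2,b_3,e$, all in~$\RR^3$. Let $\delta>0$ be small. For $\gamma\in\Gamma$ we define vectors $w_i\in\RR^3$, indexed by a set~$I$, as follows.
\begin{itemize}
\item A variable $x$ contributes the \emph{cluster} $p_x,q_x,t_x$, with
\[
w_{p_x}=v_x,\qquad w_{q_x}=v_x+\delta d_x,\qquad w_{t_x}=-\gamma_xw_{p_x}-(1-\gamma_x)w_{q_x}.
\]
We identify the literals $x$ and $\neg x$ with $p_x$ and $q_x$, respectively.
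\item A clause $C=\ell_1\vee\dots\vee\ell_{|C|}$ contributes the \emph{chain} $a_C,u_{C,1},\dots,u_{C,|C|}$, with
\[
w_{a_C}=b_C,\qquad w_{u_{C,j}}=w_{\ell_1}+\dots+w_{\ell_j}-b_C .
\]
\item Four more elements $z_1,\dots,z_4$ have the vectors $b_1$, $b_2$, $b_3$ and $-b_1-b_2-b_3$.
\end{itemize}
The elements $t_x$, $a_C$, $u_{C,|C|}$ and $z_j$ are the \emph{terminals}, and they form the set~$T$. We call \emph{relations} the following three-term dependencies $\sum_i c_iw_i=0$, with the signs as written:
\begin{align}
-\gamma_xw_{p_x}-(1-\gamma_x)w_{q_x}-w_{t_x}&=0,\label{rel:var}\\
w_{\ell_1}-w_{a_C}-w_{u_{C,1}}&=0,\label{rel:first}\\
w_{u_{C,j-1}}+w_{\ell_j}-w_{u_{C,j}}&=0\qquad(2\le j\le|C|).\label{rel:next}
\end{align}
Each relation involves at most one terminal, and two relations share at most one element.

\begin{lemma}\label{lem:planar}
For small $\delta$, the oriented matroid of the vectors $w_i$ together with $e$ does not depend on $\gamma\in\Gamma$. Its only dependent triples are the supports of the relations.
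\end{lemma}

\begin{proof}
At $\delta=0$, all the vectors are integer combinations of the generic vectors, with coefficients that do not depend on~$\gamma$. A triple is then dependent only if its coefficient vectors are. The vector $b_C$ occurs only in the chain of~$C$, and the variables of $C$ are distinct. So there are just two kinds of dependent triples at $\delta=0$: those with two elements of one cluster, and those formed by two consecutive elements of a chain and an element of the cluster of the literal~$\ell_j$ between them. All other determinants keep their sign for small~$\delta$.

The vectors of the cluster of $x$ are $\pm(v_x+\theta\delta d_x)$, where $\theta$ is $0$, $1$ or $1-\gamma_x$. Two of them and a vector~$w$ outside the cluster have determinant $\pm(\theta-\theta')\delta\det(v_x,d_x,w)$. A triple of the second kind has determinant of the same form, where $\theta'$ belongs to~$\ell_j$ and $w$ is the earlier vector of the chain. In both cases $\det(v_x,d_x,w)\neq0$ at $\delta=0$, because $d_x$ is generic. Finally, $\theta-\theta'$ has constant sign on~$\Gamma$, and it vanishes only when the triple is a relation.
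\end{proof}

\subsection{Two stars over the configuration}
For $\alpha\in\RR^I$ and $\eps\geq0$, consider the vectors
\[
o=(-e,1),\qquad o'=(e,1),\qquad \widetilde w_i=(w_i,\eps\alpha_i)
\]
in $\RR^4$. The configuration $P(\gamma,\alpha,\eps)$ consists of $o$ and $o'$, the vectors $t=\widetilde w_t$ for $t\in T$, and the vectors
\[
m_i=o+\lambda_i\widetilde w_i,\qquad m'_i=o'+\lambda'_i\widetilde w_i\qquad(i\in I\smallsetminus T).
\]
For a terminal we write $m_t=m'_t=t$ and $\lambda_t=\lambda'_t=1$. When $i$ is not a terminal, $\widetilde w_i$ is the meeting point of the lines $om_i$ and $o'm'_i$, but it is not an element of the configuration.

At $\eps=0$, each determinant is a multilinear polynomial in the parameters $\lambda_i,\lambda'_i$. Its coefficients have constant signs on the compact set~$\Gamma$, by Lemma~\ref{lem:planar}. We fix these parameters to be small positive numbers that decrease so rapidly, in some order, that each such polynomial has the sign of its leading term. Then the oriented matroid $\cL_0$ of $P(\gamma,\alpha,0)$ depends on neither $\gamma$ nor~$\alpha$.

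\begin{lemma}\label{lem:L0}
Any three elements of $\cL_0$ are independent. Its dependent quadruples are:
\begin{enumerate}[(a)]
\item the quadruples of terminals;
\item the sets $\{o,m_i,m_j,m_k\}$ and $\{o',m'_i,m'_j,m'_k\}$, where $\{i,j,k\}$ is a relation;
\item the sets $\{o,o',m_i,m'_i\}$, where $i\notin T$.
\end{enumerate}
Consequently, $T$ is the only plane with more than four elements, and:
\begin{enumerate}[(P1)]
\item a dependent quadruple with at least two terminals is contained in~$T$;
\item if three disjoint pairs are pairwise coplanar, then they are all contained in~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element is a generic vector of a subspace, namely $\langle o,\widetilde w_i\rangle$ for~$m_i$, $\langle o',\widetilde w_i\rangle$ for~$m'_i$, and its own span for $o$, $o'$ and the terminals. By Rado's theorem, generic vectors chosen from given subspaces are independent if and only if any $s$ of the subspaces span dimension at least~$s$, for every~$s$. By Lemma~\ref{lem:planar}, no two of our subspaces lie in a space of dimension~$1$, and no three in a space of dimension~$2$.

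Now consider a hyperplane $H$ of $\RR^4$. If it contains neither $o$ nor $o'$, it can only contain subspaces of terminals. If it contains exactly one of $o,o'$, then it contains at most three of the~$\widetilde w_i$, and three only if they form a relation. If it contains both, then it contains $(e,0)$, and hence at most one~$\widetilde w_i$. This gives the list, and~(P1) follows from it.

For (P2), suppose that the three pairs are not all in~$T$. By~(P1), none of the three quadruples is of type~(a), so each contains $o$ or~$o'$. The pairs are therefore of the form $\{o,a\},\{o',b\},\{c,d\}$. The quadruple $\{o,a,c,d\}$ forces $c,d$ to be among the~$m_i$, and $\{o',b,c,d\}$ forces them to be among the~$m'_i$. So $c$ and $d$ are terminals, which contradicts~(P1).
\end{proof}

Next we fix rapidly decreasing \emph{heights} $0<h_t<\kappa/2$ for the terminals, with those of $z_1,\dots,z_4$ last. The determinant of any four vectors $(w_t,h_t)$ then has the sign of the term with the largest height. This sign is non-zero and independent of~$\gamma$. We call $\alpha$ \emph{admissible} if $\alpha_t=h_t$ for all $t\in T$.

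The \emph{defect} of a relation $\sum_i c_iw_i=0$ is the number $\sum_ic_i\alpha_i$. We have
\begin{equation}\label{eq:defect}
\sum_i c_i\widetilde w_i=\frac\eps2\Big(\sum_ic_i\alpha_i\Big)(o+o').
\end{equation}
So for $\eps>0$ the orientation of a quadruple of type~(b) is the sign of the defect, times a sign that does not depend on $\gamma$, $\alpha$ or~$\eps$.

\begin{definition}
The sign map $\chi$ agrees with $\cL_0$ on the bases of~$\cL_0$. On a quadruple of type~(a) it is the orientation of the vectors $(w_t,h_t)$. On a quadruple of type~(b) it is the orientation that corresponds to a \emph{positive} defect. It vanishes on the quadruples of type~(c).
\end{definition}

The following is immediate from the definition.

\begin{lemma}\label{lem:real}
If $\alpha$ is admissible and $\eps>0$ is small, then the chirotope of $P(\gamma,\alpha,\eps)$ agrees with $\chi$, except on the quadruples of type~(b) whose relation has non-positive defect. One value of $\eps$ serves for any compact set of pairs $(\gamma,\alpha)$.
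\end{lemma}

We write $P_\eps$ for this configuration when $\gamma$ is fixed and $\alpha$ vanishes outside~$T$. By~(P1), it agrees with $\chi$ on all quadruples with at least two terminals.

\begin{proposition}\label{prop:om}
The map $\chi$ is the chirotope of a Euclidean oriented matroid $\cL(\Phi)$ of rank~$4$. Every covector that is positive on the basis $z_1,\dots,z_4$ is positive on all elements. In particular, $\cL(\Phi)$ is acyclic.
\end{proposition}

\begin{proof}
The quadruples on which $\chi$ vanishes pairwise share only two elements, so the others are the bases of a matroid. By~\cite[Thm.~3.6.2]{BLSWZ} it remains to check the three-term Grassmann--Pl\"ucker relations: for distinct $a,b,c,d,f,g$, the products
\[
\chi(a,b,c,d)\chi(a,b,f,g),\qquad-\chi(a,b,c,f)\chi(a,b,d,g),\qquad\chi(a,b,c,g)\chi(a,b,d,f)
\]
must either all vanish or take both signs. If $a,b\in T$, these are signs of~$P_\eps$. Otherwise every plane of $\cL_0$ through $a$ and $b$ has at most four elements, so at most one of the three products vanishes in~$\cL_0$. The non-zero ones then take both signs in $\cL_0$, and they have the same values for~$\chi$.

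The restriction to $z_1,\dots,z_4$ and one more element is realized by~$P_\eps$. There, the vectors $w_{z_j}$ add up to zero, and the last coordinates of the $z_j$ are positive and much smaller than that of the fifth element. So the fifth element is a positive combination of the~$z_j$. Euclideanness is proved in Appendix~\ref{app:euclid}.
\end{proof}

Notice that $\cL(\Phi)$ exists whether or not all the defects can be made positive at once.

\subsection{From sweeps to assignments}
Let $\cM\in\Sw(\cL(\Phi))$ and $s\in\{+,-\}$. We say that $i\in I$ \emph{has state~$s$} in~$\cM$ if some sweep~$X$ of~$\cM$ satisfies
\[
\big(X(o,o'),\,X(o,m_i),\,X(o',m'_i)\big)=(+,\,s,\,-s).
\]
An element may have no state. If $\cM\le\cM'$, then states in $\cM$ persist in~$\cM'$.

\begin{lemma}\label{lem:states}
No terminal has state~$-$, and no element has both states. In each relation $\sum_ic_iw_i=0$, some element~$i$ has state $\sign c_i$.
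\end{lemma}

\begin{proof}
If a terminal $t$ had state~$-$, then some sweep would put $t$ before~$o$, $o$ before~$o'$, and $o'$ before~$t$.

Suppose that $i\notin T$ has both states, so that the patterns $(+,+,-)$ and $(+,-,+)$ occur. A plane through $o$ and $o'$ that misses $m_i$ has $m_i$ and $m'_i$ on the same side, so $(0,+,+)$ occurs too. Compositions and opposites of these three patterns give all eight patterns without zeros. The three pairs are then independent in~$\cM$, and $\{o,o',m_i,m'_i\}$ has rank~$4$ in the little oriented matroid. But this is a quadruple of type~(c).

Finally, consider a relation. By Lemma~\ref{lem:real}, the restriction of $\cL(\Phi)$ to $o$, $o'$ and the three~$m_i$ is realized by a configuration in which this relation has positive defect. The same holds with the three~$m'_i$. By~\eqref{eq:defect}, in these realizations
\[
o'\text{ is a positive combination of the }c_im_i\text{ modulo }o,\qquad
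o\text{ is a positive combination of the }c_im'_i\text{ modulo }o'.
\]
Since $o$ and the three $m_i$ form a basis, $\cL(\Phi)$ has a covector that vanishes on~$o$ and has the sign of $c_i$ on each~$m_i$. It is positive on~$o'$ by the first statement. It is the cut at~$o$ of a sweep~$X$, so $X(o,o')=+$ and $X(o,m_i)=\sign c_i$. The cut of $X$ at $o'$ is negative on~$o$. By the second statement, $X(o',m'_i)=-\sign c_i$ for some~$i$.
\end{proof}

Let $\Sol(\Phi)\subseteq\{+,-,0\}^n$ be the set of partial assignments that make some literal of every clause true. It is ordered by extension. Define $\tau(\cM)_x$ to be $+$ if $p_x$ has state~$+$, to be $-$ if $q_x$ has state~$+$, and to be $0$ otherwise.

\begin{proposition}\label{prop:sound}
This defines an order-preserving map $\tau\colon\Sw(\cL(\Phi))\to\Sol(\Phi)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:states} applied to~\eqref{rel:var}, one of $p_x$ and $q_x$ has state~$-$. So they do not both have state~$+$, and $\tau$ is well defined. It preserves the order because states persist. Suppose that no literal of a clause~$C$ has state~$+$. Then~\eqref{rel:first} gives state~$-$ to~$u_{C,1}$, and \eqref{rel:next} passes it on along the chain. This is impossible, because $u_{C,|C|}$ is a terminal.
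\end{proof}

\subsection{From assignments to realizations}
Let $Q(\Phi)\subseteq[-1,1]^n$ be the union of the faces $\{y: y_x=s_x\text{ whenever }s_x\ne0\}$ for $s\in\Sol(\Phi)$. It is a cubical complex, and its face poset is opposite to $\Sol(\Phi)$.

\begin{proposition}\label{prop:complete}
There is a continuous family of affine point configurations $P(y)$, for $y\in Q(\Phi)$, that all realize~$\cL(\Phi)$. The sweep oriented matroid $\cM(y)$ of $P(y)$ satisfies
\[
\tau(\cM(y))_x=\begin{cases}\sign y_x&\text{if }|y_x|>\kappa,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Write $y_x^\pm=\max(\pm y_x,0)$. Let $\gamma_x$ be $\kappa/2$ for $y_x\ge\kappa/2$, be $1-\kappa/2$ for $y_x\le-\kappa/2$, and be affine in~$y_x$ in between. Then $\gamma_xy_x^++(1-\gamma_x)y_x^-\le\kappa/2$. Define an admissible $\alpha$ by
\[
\alpha_{p_x}=y_x^+-\kappa,\qquad\alpha_{q_x}=y_x^--\kappa,\qquad
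\alpha_{u_{C,j}}=\alpha_{\ell_1}+\dots+\alpha_{\ell_j}-h_{a_C}-j\kappa\quad(j<|C|).
\]
The defect of~\eqref{rel:var} is at least $\kappa/2-h_{t_x}>0$. All the relations of a chain except the last one have defect~$\kappa$. Since $y\in Q(\Phi)$, some literal of $C$ has $\alpha_\ell=1-\kappa$, and all of them have $\alpha_\ell\ge-\kappa$. So the last relation has defect
\[
\sum_j\alpha_{\ell_j}-(|C|-1)\kappa-h_{a_C}-h_{u_{C,|C|}}>1-2K\kappa>0 .
\]
By Lemma~\ref{lem:real}, for one small $\eps$ all these configurations $P(\gamma,\alpha,\eps)$ realize~$\cL(\Phi)$. Their last coordinates are positive, and we obtain $P(y)$ by normalizing them to~$1$.

After this normalization, the differences $o'-o$, $m_i-o$ and $m'_i-o'$ are positive multiples of $e$, $w_i+\eps\alpha_ie$ and $w_i-\eps\alpha_ie$, respectively. Hence $i$ has state~$+$ if and only if $\alpha_i>0$, which gives the formula for~$\tau$.
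\end{proof}

\section{Universality}\label{sec:universality}

\subsection{The complexity of sweeps and adjoints}

\begin{theorem}\label{thm:main}
For every formula $\Phi$, the oriented matroid $\cL(\Phi)$ is acyclic, Euclidean and of rank~$4$, and its number of elements is linear in the size of~$\Phi$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is satisfiable;
\item $\cL(\Phi)$ is realizable;
\item $\cL(\Phi)$ has an adjoint;
\item $\cL(\Phi)$ is sweepable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Proposition~\ref{prop:om}. Proposition~\ref{prop:complete} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds for all oriented matroids. Proposition~\ref{prop:adjoint} gives (iii)$\Rightarrow$(iv), and Proposition~\ref{prop:sound} gives (iv)$\Rightarrow$(i).
\end{proof}

In the next statement, an oriented matroid is given by the list of signs of its chirotope.

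\begin{corollary}\label{cor:np}
For acyclic Euclidean oriented matroids of rank~$4$, it is NP-hard to distinguish those that are realizable from those that have no adjoint and are not sweepable. Deciding whether an oriented matroid of rank~$4$ has an adjoint is NP-complete. Deciding sweepability is NP-complete in every fixed rank $r\ge4$.
\end{corollary}

\begin{proof}
We reduce from $3$-SAT, and only have to compute $\chi$ in polynomial time. Take $\gamma_x=1/2$. Choose each coordinate of the generic vectors much larger than the previous ones, and choose $\delta$ last. Every determinant in Lemma~\ref{lem:planar} is a polynomial of bounded degree in a bounded number of these parameters, so its sign can be read from its leading term. Each value of $\chi$ is determined by boundedly many of these signs.

In fixed rank, the chirotope of an adjoint or of a sweep oriented matroid has polynomial size and can be checked in polynomial time. So both problems are in NP. To raise the rank we add coloops. This preserves realizability, and also non-sweepability because sweepability passes to restrictions.
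\end{proof}

\begin{corollary}\label{cor:local}
For every $k$ there is an acyclic Euclidean oriented matroid of rank~$4$ that has no adjoint and is not sweepable, although all its restrictions to at most $k$ elements are realizable.
\end{corollary}

\begin{proof}
Let $\Phi$ consist of all $2^n$ clauses of length~$n$, where $n\geq2$ and $2^n>k$. It is unsatisfiable, but any $k$ of its clauses are satisfied by some $y\in\{-1,1\}^n$. A set $S$ of at most $k$ elements involves the chains of at most $k$ clauses. Choose $y$ for these clauses, and define $\gamma$ and $\alpha$ as in the proof of Proposition~\ref{prop:complete}. Every relation that has a quadruple inside~$S$ then has positive defect, and Lemma~\ref{lem:real} gives a realization of~$S$.
\end{proof}

\subsection{The poset of sweep oriented matroids}
Topological statements about a poset refer to its order complex. A space $A$ is a \emph{homotopy retract} of~$B$ if there are maps $A\to B\to A$ whose composition is homotopic to the identity.

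\begin{theorem}\label{thm:universal}
For every finite simplicial complex $\Delta$ there is an acyclic Euclidean oriented matroid~$\cL$ of rank~$4$ such that $\Delta$ is a homotopy retract of $\Sw(\cL)$. If $\Delta$ is non-empty, then $\cL$ is realizable.
\end{theorem}

\begin{proof}
We first show that $Q(\Phi)$ is a homotopy retract of $\Sw(\cL(\Phi))$. Give each finite poset the topology whose open sets are the upper sets. We use two theorems of McCord~\cite[Thms.~2 and~6]{McC66}. First, this finite space is naturally weakly homotopy equivalent to the order complex. Second, a continuous map to it is a weak homotopy equivalence if the preimage of every principal upper set is contractible.

The map $y\mapsto\cM(y)$ of Proposition~\ref{prop:complete} is continuous in this topology, since strict inequalities persist under small changes of a configuration. Compose it with~$\tau$. The preimage of the upper set of $s\in\Sol(\Phi)$ is
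\[
\{y\in Q(\Phi): s_xy_x>\kappa\text{ whenever }s_x\neq0\}.
\]
Moving each of these coordinates $y_x$ linearly to $s_x$ keeps the true literals true, and deforms this set onto the face of the cube given by~$s$. So the preimage is contractible, and the composition
\[
Q(\Phi)\longrightarrow\Sw(\cL(\Phi))\longrightarrow\Sol(\Phi)
\]
is a weak homotopy equivalence. Passing to order complexes proves the claim.

If $\Delta$ is empty, take an unsatisfiable formula. Otherwise we may assume, up to homotopy, that $\Delta$ has vertex set~$[n]$ with $n\ge2$. Let $\Phi$ have the clause $\bigvee_{x\in[n]}x$, and the clause $\bigvee_{x\in N}\neg x$ for each minimal non-face~$N$. Then
\[
Q(\Phi)=\big\{y\in[-1,1]^n:\ \max_xy_x=1,\ \{x:y_x>-1\}\in\Delta\big\},
\]
and radial projection from $(-1,\dots,-1)$ is a homeomorphism from this set to~$\Delta$.
\end{proof}

For example, the formula $(x_1\vee x_2)\wedge(\neg x_1\vee\neg x_2)$ gives a realizable oriented matroid of rank~$4$ with two realizations whose sweep oriented matroids cannot be joined by any sequence of weak maps in $\Sw(\cL(\Phi))$.

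\section{Dilworth sweep oriented matroids}\label{sec:dilworth}

A sweep oriented matroid $\cM$ with little oriented matroid~$\cL$ is \emph{Dilworth} if its underlying matroid is the first Dilworth truncation of that of~$\cL$. This means that every non-empty set $F$ of pairs satisfies
\begin{equation}\label{eq:dilworth}
\rk_\cM(F)=\min\sum_j\big(\rk_\cL V(F_j)-1\big),
\end{equation}
where the minimum is over the partitions of $F$ into non-empty parts~$F_j$, and $V(F_j)$ is the set of elements that occur in the pairs of~$F_j$. In the realizable case this holds when the hyperplane at infinity is generic. Padrol and Philippe conjectured that every element of $\Sw(\cL)$ lies below a Dilworth one~\cite[Conj.~5.4]{PP}. The conjecture fails even without the requirement of a weak map.

\begin{theorem}\label{thm:dilworth}
There is a sweepable oriented matroid that is not the little oriented matroid of any Dilworth sweep oriented matroid.
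\end{theorem}

The theorem follows at once from Propositions~\ref{prop:notope} and~\ref{prop:lawrence} below. Both use a gluing operation.

\subsection{Gluing along an independent set}

\begin{lemma}\label{lem:glue}
Let $\cA$ and $\cB$ be oriented matroids on disjoint ground sets. Let $a_1,\dots,a_k$ be independent in~$\cA$, and let $b_1,\dots,b_k$ be non-loops of~$\cB$. There is an oriented matroid $\cG$ of rank $\rk\cA+\rk\cB-k$ on the union of the ground sets such that:
\begin{enumerate}[(i)]
\item every covector of $\cG$ restricts to a covector of $\cA$, and has equal signs on $a_i$ and $b_i$ for all~$i$;
\item the restriction of $\cG$ to the elements of $\cB$ is $\cB$.
\end{enumerate}
If the $b_i$ are independent, then the restriction to the elements of $\cA$ is $\cA$.
\end{lemma}

\begin{proof}
Extend the direct sum $\cA\oplus\cB$ successively by the lexicographic elements $c_i=[a_i^+,b_i^-]$, and let $\cG$ be the contraction of all the~$c_i$. Property~(i) follows from orthogonality with the circuits $\{a_i,b_i,c_i\}$. The $c_i$ and the elements of~$\cB$ span the~$a_i$, so together they have rank $k+\rk\cB$. Hence the $c_i$ are independent, and contracting them does not lower the rank of~$\cB$. This gives the rank of~$\cG$, and (ii) follows by~\eqref{eq:strong}. The last claim is symmetric.
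\end{proof}

\begin{proposition}\label{prop:notope}
There is an oriented matroid of rank~$4$, without loops and coloops, none of whose reorientations is sweepable.
\end{proposition}

\begin{proof}
Let $\cL=\cL(\Phi)$ for an unsatisfiable~$\Phi$. For each $s\in\{+,-\}^4$, take a copy $\cL_s$ of $\cL$ in which each $z_j$ is reoriented by~$s_j$. Glue the sixteen copies successively along the basis $z_1,\dots,z_4$. The result $\cN$ has rank~$4$ and contains each $\cL_s$ as a restriction.

An acyclic reorientation of $\cN$ makes some tope positive. Let $s$ be the signs of this tope on the basis. By Proposition~\ref{prop:om}, the tope is positive on all other elements of~$\cL_s$. So the reorientation has the restriction~$\cL$, and it is not sweepable.
\end{proof}

\subsection{Sweeping the Lawrence lifting}
The oriented matroid $\Lambda$ in the next statement is the Lawrence lifting of~$\cN$, but we only use the properties established in the proof.

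\begin{proposition}\label{prop:lawrence}
Let $\cN$ be an oriented matroid of rank~$r$ on $[m]$ without loops and coloops. There is a sweepable oriented matroid $\Lambda$ of rank $m+r$ on $\{1,1',\dots,m,m'\}$ such that:
\begin{enumerate}[(i)]
\item $\cN$ is a contraction of $\Lambda$;
\item if $\Sw(\Lambda)$ has a Dilworth element, then some reorientation of $\cN$ is sweepable.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:glue} to the braid oriented matroid on these $2m$ elements and to~$\cN$, gluing the pair $(i,i')$ to the element~$i$ of~$\cN$. Restricting the result to the pairs, we get a sweep oriented matroid $\cM$ of rank $m+r-1$ in which the pairs $(i,i')$ form a copy of~$\cN$. Let $\Lambda$ be its little oriented matroid. It has three properties.
\begin{enumerate}[(a)]
\item \emph{For each $i$, there is a covector $Y^i$ that is positive on $i,i'$ and zero on the set $R_i$ of all other elements.} Indeed, contracting all the pairs $(j,j')$ gives a sweep oriented matroid of rank $m-1$ on $m$ elements. By~\eqref{eq:strong} it is the braid oriented matroid, so $(R_i,\{i,i'\})$ is a sweep of~$\cM$.
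\item \emph{For each covector $D$ of $\cN$, there is a covector that is zero on $[m]$ and equal to $D_i$ on each~$i'$.} Indeed, the $m-1$ pairs $(1,j)$ with $j\in[m]$, together with the pairs $(i,i')$, form a spanning tree. The total rank is $(m-1)+r$, so the former are independent and contracting them leaves $\cN$ unchanged. Thus $D$ occurs in a sweep where $[m]$ lies in one block, and we cut at this block.
\item \emph{The set $R_i$ has rank $m+r-1$.} Since $i$ is not a coloop of $\cN$, the count in~(b) shows that the pairs of $R_i$ have rank $(m-2)+r$ in~$\cM$.
\end{enumerate}
The count in~(b) also shows that $[m]$ is independent in~$\Lambda$. So $\Lambda/[m]$ has rank~$r$, and it equals $\cN$ by~(b) and~\eqref{eq:strong}. This proves~(i).

Now let $\cM'\in\Sw(\Lambda)$ be Dilworth. Extend each $Y^i$ to a covector $\widehat Y^i$ of the big oriented matroid of~$\cM'$. It vanishes on the set $F$ of pairs of~$R_i$. We claim that its sign $s_i$ on $(i,i')$ is non-zero.

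Take any partition of $F\cup\{(i,i')\}$. Removing $(i,i')$ lowers the sum in~\eqref{eq:dilworth} by at least one. If this pair forms a part by itself, the reason is that $i$ and $i'$ are not parallel, by~(b). Otherwise, the reason is that $R_i$ does not span~$i$, by~(a). By~(c), $F$ has rank $m+r-2$ in~$\cM'$. So $F\cup\{(i,i')\}$ has full rank, and the non-trivial sweep underlying $\widehat Y^i$ cannot vanish on it. This proves the claim.

The covectors $\widehat Y^i$ now show that the pairs $(i,i')$ are independent in~$\cM'$. Contracting them gives a sweep oriented matroid on $[m]$ of rank $r-1$. Let $\cN'$ be its little oriented matroid, which has rank~$r$.

Given a covector $D$ of $\cN$, extend the covector in~(b) to the big oriented matroid of~$\cM'$. It has the sign $0$ on~$i$, and $D_i$ on both $i'$ and $(i,i')$. For each $i$ with $D_i\ne0$ in turn, eliminate the coordinate $(i,i')$ against $-s_iD_i\widehat Y^i$. This puts the sign $-s_iD_i$ on~$i$, and does not affect the coordinates $j$, $j'$, $(j,j')$ for $j\neq i$. The final covector vanishes on all the pairs $(i,i')$, so $(-s_iD_i)_{i\in[m]}$ is a covector of~$\cN'$. By~\eqref{eq:strong}, $\cN'$ is the reorientation of $\cN$ by the signs $-s_i$.
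\end{proof}

\begin{corollary}
There are Euclidean oriented matroids that are acyclic but not sweepable, and sweepable oriented matroids that are not Euclidean. Sweepability is not preserved by acyclic contractions.
\end{corollary}

\begin{proof}
The first examples are the $\cL(\Phi)$ with $\Phi$ unsatisfiable. Apply Proposition~\ref{prop:lawrence}(i) to one of them to get the last claim. Non-Euclidean oriented matroids exist, and minors of Euclidean ones are Euclidean~\cite[Secs.~10.4 and~10.5]{BLSWZ}. So the same proposition gives the second examples.
\end{proof}

\section{Allowable graphs of permutations}\label{sec:acycloid}

A set $\Pi$ of permutations is a \emph{simple allowable graph} if it is closed under reversal, and any two of its members are joined within $\Pi$ by a sequence of adjacent transpositions that swaps no pair twice. Its sign vectors are then the topes of a \emph{sweep acycloid}~\cite[Thm.~7.15]{PP}. The next result answers~\cite[Question~7.21]{PP}.

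\begin{theorem}\label{thm:acycloid}
There is a simple allowable graph of permutations of twelve elements whose sign vectors are not the topes of an oriented matroid.
\end{theorem}

\begin{proof}
Take $v_1,\dots,v_6\in\RR^5$ whose only linear dependency is $v_1+v_2+v_3=v_4+v_5+v_6$, and call this sum~$d$. Consider the twelve points $a_i=2i\,d$ and $a'_i=a_i+v_i$. The set
\[
C=\{u:\langle u,a'_i-a_i\rangle\ge0\text{ for all }i\}
\]
is a cone over a product of two triangles. It has six facets, and any two of them meet in a ridge. Every non-zero $u\in C$ satisfies $0\le\langle u,v_i\rangle\le\langle u,d\rangle$ and $\langle u,d\rangle>0$, so it orders the points as
\[
a_1\le a'_1<a_2\le a'_2<\dots<a_6\le a'_6 .
\]
Perturb the points slightly so that no two of their differences are parallel. The combinatorial type of $C$, the displayed order, and the signs of the dependency are preserved.

The permutations induced by linear functionals form a simple allowable graph~$\Pi_0$, as one sees by following generic segments between functionals. The interior of $C$ gives a single permutation~$\sigma$. Its neighbors in $\Pi_0$ are obtained by the six swaps $(a_i,a'_i)$. Since any two facets of $C$ meet in a ridge, performing two of these swaps also gives a member of~$\Pi_0$.

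Let $\Pi$ be $\Pi_0$ without $\sigma$ and its reverse. A sequence that passes through $\sigma$ and swaps no pair twice enters and leaves by two different swaps. Performing them in the other order avoids~$\sigma$, and the same applies to its reverse. Hence $\Pi$ is a simple allowable graph.

Now restrict the sign vectors of $\Pi$ to the six pairs $(a_i,a'_i)$. We obtain all sign vectors without zeros except $\pm(+,+,+,-,-,-)$ and $\pm(+,+,+,+,+,+)$, which leaves~$60$. If $\Pi$ came from an oriented matroid, these would be the topes of a restriction. No two of the missing vectors differ in just one coordinate, so any five of the six elements would be independent. But such an oriented matroid is either free or a single circuit, and has $64$ or $62$ topes.
\end{proof}

\section{Further directions}\label{sec:further}

\subsubsection*{Uniform oriented matroids}
The oriented matroids $\cL(\Phi)$ are not uniform, because each variable is carried by an exact coplanarity. We expect Theorems~\ref{thm:main} and~\ref{thm:universal} to have uniform versions, but we have not proved this.

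\subsubsection*{Homotopy types}
Theorem~\ref{thm:universal} provides a retract, not a homotopy equivalence. Is every finite complex homotopy equivalent to some $\Sw(\cL)$? It would suffice to show that the map $\tau$ has contractible fibers over principal upper sets.

\subsubsection*{Small counterexamples}
The example in Theorem~\ref{thm:dilworth} has large rank, and we do not know the first rank in which the Dilworth conjecture fails. Nor do we know whether twelve is the least possible number of elements in Theorem~\ref{thm:acycloid}.

\subsubsection*{Adjoints and sweeps}
The proof of Proposition~\ref{prop:adjoint} relies on the existence of adjoints in rank~$3$. Is every acyclic oriented matroid with an adjoint sweepable in higher rank too? Conversely, does an oriented matroid of rank~$4$ have an adjoint if all its acyclic reorientations are sweepable?

\appendix

\section{Proof that \texorpdfstring{$\cL(\Phi)$}{L} is Euclidean}\label{app:euclid}

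We recall the definition from~\cite[Sec.~10.5]{BLSWZ}. Fix two distinct elements $f,g$. Consider the graph whose vertices are the cocircuits $Y$ with $Y_g=+$, and whose edges are the one-dimensional cells joining them. For an edge $YY'$, eliminate $g$ between $Y'$ and~$-Y$. The edge is directed towards~$Y'$, directed towards~$Y$, or undirected, according to whether the resulting cocircuit is positive, negative or zero on~$f$. In a realization, edges are directed by the increase of the ratio~$f/g$. A \emph{directed cycle} is a cycle that has at least one directed edge and follows the direction of all its directed edges. The oriented matroid is \emph{Euclidean} if no pair $f,g$ gives a directed cycle. Realizable oriented matroids are Euclidean.

Suppose that $\cL=\cL(\Phi)$ has a directed cycle. The sign $Y_f$ never decreases along it, and a directed edge cannot have $Y_f=0$ at both ends. So $Y_f$ is a non-zero constant on the cycle, which we may assume to be~$+$ after reorienting~$f$. The zero set of each vertex of the cycle is spanned by a triple $\{a,b,c\}$ that avoids $f$ and~$g$. We call the plane of $\cL_0$ spanned by this triple the \emph{limit plane} of the vertex. The common zero set of the two ends of an edge is a pair $\{a,b\}$, on which we say that the edge \emph{lies}. An edge is \emph{short} if its ends have the same limit plane, and \emph{long} otherwise.

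\subsection*{A monotone potential}
For a vertex spanned by $\{a,b,c\}$, set
\[
\rho=\left|\frac{\det(a,b,c,f)}{\det(a,b,c,g)}\right|\in[0,\infty].
\]
If not all five elements are terminals, we evaluate this at $\eps=0$. The two determinants do not both vanish, since only $T$ is a plane with five elements. If all five are terminals, we evaluate it in~$P_\eps$, where it does not depend on~$\eps$. There are three types of edges, according to the pair $\{a,b\}$.
\begin{enumerate}[(1)]
\item \emph{The set $\{a,b,f,g\}$ is a basis of $\cL_0$.} The contraction $\cL/\{a,b\}$ is obtained from the planar configuration $\cL_0/\{a,b\}$ by slightly separating some parallel vectors. So the edge is directed, $\rho$ does not decrease along it, and $\rho$ increases if the edge is long.
\item \emph{The set $\{a,b,f,g\}$ is a four-element plane of $\cL_0$.} All other planes through $a$ and $b$ meet the line $fg$ at the same point, so $\rho$ is constant along the edge.
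\item \emph{The set $\{a,b,f,g\}$ consists of terminals.} All quadruples containing $a$ and $b$ have the same signs in $\cL$ and in~$P_\eps$. So the edge is directed, and $f/g$ increases strictly along it in~$P_\eps$. Letting $\eps$ tend to~$0$, we see that $\rho$ does not decrease.
\end{enumerate}
It follows that $\rho$ is constant on the cycle, and that all its long edges are of type (2) or~(3).

If all edges are short, then all vertices have the same limit plane~$H$, and we get a directed cycle in the restriction of $\cL$ to $H\cup\{f,g\}$. If $H=T$, this restriction is realized by~$P_\eps$. Otherwise it has at most six elements, and is realizable because its corank is at most~$2$. Both cases are impossible, so the cycle has a long edge.

\subsection*{Both $f$ and $g$ are terminals}
By~(P1) there are no edges of type~(2), so the long edges lie on pairs of terminals. A vertex on such a pair has as limit plane either $T$ or a plane with three elements. Hence every short edge at this vertex also lies on a pair of terminals. Going around the cycle, we find that all its edges are of type~(3). Then $f/g$ increases strictly around the cycle in~$P_\eps$, which is absurd.

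\subsection*{One of $f$ and $g$ is not a terminal}
Now $\rho$ is always evaluated at $\eps=0$. Since it is constant, all the limit planes of the cycle contain one point $w$ of the line $fg$, namely $f-\rho g$, or $g$ if $\rho=\infty$. If a long edge lies on $\{a,b\}$, then $w$ lies on the line~$ab$. Suppose that long edges lie on two different pairs. As any three elements are independent, these pairs are disjoint from each other and from $\{f,g\}$. The three lines meet at~$w$, which contradicts~(P2).

So all long edges lie on a single pair $\{a,b\}$. The vertices on this pair form a path, along which those with the same limit plane are consecutive. Replace each vertex of the cycle by its limit plane. We obtain a closed walk in a path, whose steps are the long edges of the cycle. Such a walk traverses some edge twice, which a cycle does not do. This contradiction completes the proof of Proposition~\ref{prop:om}.\qed

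\end{document}
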